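\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Om{\Omega}
\def\la{\lambda}
\def\pa{\partial}
\def\R{\mathbb R}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\Lk{\mathfrak L_k}
\def\Re{{\rm Re}\,}
\def\qed{\hfill$\Box$\medskip}
\begin{document}

\centerline{\bf On the generic structure of spectral minimal partitions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Om$ be a smooth bounded planar domain. A minimal $k$-partition of $\Om$ is a family of $k$ disjoint subdomains for which the largest Dirichlet ground state energy is as small as possible. Such partitions need not be unique, and more than three cells can meet at a point. We prove that both phenomena are exceptional. For every $k$ and for an open dense set of domains, the minimal $k$-partition is unique, all its interior critical points are triple points, and its arcs reach the boundary one at a time. Its energy is a simple eigenvalue of the Aharonov-Bohm Hamiltonian with poles at the triple points, and the poles depend smoothly on the domain. We also prove a phase rule: in a generic $n$-parameter family of domains, the total excess of the valences over their generic values is at most $n$, for all $k$ at once.
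\end{abstract}
{\bf Keywords:} minimal partitions, nodal sets, Aharonov-Bohm Hamiltonians, generic properties.
\newline{\bf AMS Subject classification:} 35B05, 35P05, 49Q10.

\section{Introduction}
\subsection{Main definitions}
Let $\cO$ be the set of bounded connected open subsets of $\R^2$ with $C^\infty$ boundary. Holes are allowed. For an open set $D$, let $\la(D)$ be the lowest eigenvalue of the Dirichlet Laplacian in $D$. A {\bf $k$-partition} of $\Om\in\cO$ is a family $\mathcal D=\{D_i\}_{i=1}^k$ of disjoint connected open subsets of $\Om$. We put
\begin{equation}
\Lk(\Om)=\inf_{\mathcal D}\,\max_i\la(D_i)\,,
\end{equation}
and call $\mathcal D$ {\bf minimal} if it attains the infimum. Partitions that differ by sets of capacity zero are identified.

The {\bf boundary set} $N$ of $\mathcal D$ is the closure of $\Om\cap\bigcup_i\pa D_i$. It is {\bf regular} if it consists of finitely many smooth curves, which have no free end in $\Om$, and which meet each other and $\pa\Om$ at finitely many points and with equal angles. We write $\nu(x)$ for the number of half-curves ending at $x\in\Om$, and $\rho(y)$ for the number ending at $y\in\pa\Om$. The points with $\nu\ge3$ are the {\bf critical points}.

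\begin{definition}~\\
The {\bf defect} of a regular set $N$ is
\begin{equation}\label{defect}
d=\sum_{\nu(x)\ge3}\big(\nu(x)-3\big)+\sum_{\rho(y)\ge1}\big(\rho(y)-1\big)\,.
\end{equation}
\end{definition}
Thus $d=0$ means that all critical points are triple points and that no two arcs end at the same point of $\pa\Om$.

Fix $\Om_0\in\cO$ and a tubular neighborhood of $\pa\Om_0$ of half-width $\epsilon_0$. For $\psi\in C^\infty(\pa\Om_0)$ with $|\psi|<\epsilon_0$, let $\Om_\psi$ be the domain bounded by the normal graph of $\psi$. These charts define the $C^\infty$ topology of $\cO$. For $n\ge0$ we put
$$
\cP_n=\{\psi\in C^\infty([0,1]^n\times\pa\Om_0)\,:\,|\psi|<\epsilon_0\}\,.
$$
An element of $\cP_n$ is an $n$-parameter family of domains $\Om_{\psi_\tau}$, where $\psi_\tau=\psi(\tau,\cdot)$. The spaces $\cO$ and $\cP_n$ are Baire spaces, so their residual subsets are dense.

\subsection{Motivation and outlook}
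Helffer and Hoffmann-Ostenhof \cite{HH} proved that a minimal partition is the nodal partition of an Aharonov-Bohm eigenfunction, with a pole of flux $\pi$ at each critical point of odd valence. This turns the search for minimal partitions into a search for poles. It leaves several questions open. How many minimal partitions are there? Which valences occur for a domain without special features? How many poles are needed? What kind of point is the optimal configuration for the eigenvalue, seen as a function of the poles?

For perimeter minimizing clusters only triple points occur. For spectral partitions this is false, as the disk shows. We prove that it is true for a generic domain, and we answer the other questions in the generic case, up to an explicit topological term in the number of poles. The result for minimal partitions is Theorem \ref{thmmin}. It follows from Theorem \ref{thmcrit}, which concerns all Aharonov-Bohm eigenfunctions whose nodal set has no free end.

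The model for these statements is the genericity theory for the Laplacian, due to Micheletti \cite{Mi} and Uhlenbeck \cite{Uh}; see also Henry \cite{Hen}. It corresponds to the case without poles, and we use its transversality scheme. It cannot be applied directly to minimal partitions, for two reasons. The operator is itself unknown, since the poles move with the domain. Moreover poles can collide, be created, or enter through the boundary. We treat the poles as unknowns of a Fredholm equation whose index is $-d$, and we control collisions by a topological argument.

Several ingredients have predecessors. The relation between critical points of Aharonov-Bohm eigenvalues and the order of vanishing at the poles is due to Noris and Terracini \cite{NT}, and was developed in \cite{BNNT,Le,AF}. The use of the $r^{3/2}$ coefficient to move a branch point appears in Donaldson \cite{Do}. Critical configurations on the round sphere are studied in \cite{TW}. Critical partitions and their stability are studied in \cite{BKS,BCCM}. We know of no earlier generic uniqueness or triple point theorem for minimal $k$-partitions with $k\geq 3$.

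The main open problem of the subject is the hexagonal conjecture for large $k$; see \cite{BH}. We do not prove it. Remark \ref{remhex} explains what our result gives for its combinatorial part.

\section{Basic properties of minimal partitions}
The following theorem is due to Conti, Terracini and Verzini \cite{CTV} and to Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT}.

\begin{theorem}~\\
For every $k$, minimal $k$-partitions exist. Each of them has a representative whose cells are the components of the complement of a regular set.
\end{theorem}
We always use this representative. We also need Euler's formula \cite[Proposition 3.1]{HH}.

\begin{proposition}~\\
Let $N$ be regular and let $\Om\setminus N$ have $k$ components. Let $b_0$ and $b_1$ be the numbers of components of $\pa\Om$ and of $N\cup\pa\Om$. Then
\begin{equation}\label{euler}
k=b_1-b_0+1+\frac12\sum_{\nu(x)\ge3}\big(\nu(x)-2\big)+\frac12\sum_{y\in\pa\Om}\rho(y)\,.
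\end{equation}
\end{proposition}
The function $\Lk$ is continuous on $\cO$. Indeed, nearby domains are related by diffeomorphisms which are $C^1$ close to the identity, and these change all Rayleigh quotients by factors close to one.

\section{Examples in the disk}
Each conclusion of our theorem fails for some domain.

\paragraph{Minimal $3$-partitions}~\\
Sundqvist \cite{Su} proved that three equal sectors form a minimal $3$-partition of the disk. Its rotations are also minimal, and the associated Aharonov-Bohm eigenvalue is double.

\paragraph{Minimal $4$- and $5$-partitions}~\\
Four equal sectors form a minimal $4$-partition of the disk \cite{HHT}. It has defect $1$. The best numerical candidate for $k=5$ consists of five equal sectors \cite[Section 3]{HH} and has defect $2$.

\medskip
So no local argument can exclude points of higher valence. The domain has to be moved.

\section{The Aharonov-Bohm approach}
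\paragraph{Real form of the operator}~\\
Let $X=\{X_1,\dots,X_\ell\}\subset\Om$, with $\ell\ge0$. Let $L$ be a flat real Euclidean line bundle over $\overline\Om\setminus X$ with holonomy $-1$ around each pole $X_j$. The holonomy around each hole may be $1$ or $-1$. A section of $L$ is locally a real function defined up to sign.

Let $\cH$ be the closure of the smooth compactly supported sections over $\Om\setminus X$ in the $H^1$ norm. By Hardy's inequality at the poles, it consists of all $H^1$ sections with zero trace on $\pa\Om$. Let $H_L$ be the operator associated with $\int|\nabla U|^2$ on $\cH$. A gauge transformation identifies $H_L$ with the half-integer flux Aharonov-Bohm Hamiltonian acting on the $K_{\bf X}$-real functions of \cite{HH}. Its spectrum is discrete.

A {\bf solution} will mean an $H^1$ section that satisfies $(\Delta+\la)W=0$ away from the poles. Solutions are real analytic in $\Om\setminus X$. A solution on a connected set which has zero Cauchy data on an arc of $\pa\Om$ vanishes identically, because its extension by zero is again a solution.

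Near $x\in\Om$ use a complex coordinate $z$ centered at $x$. Separation of variables gives
\begin{equation}\label{exp}
W=\Re\sum_{m\ge0}a_m\,z^{m/2}\,j_m(\la|z|^2)\,.
\end{equation}
Here $m$ is odd if $x\in X$ and even otherwise, $a_0$ is real, and $j_m$ is a normalized Bessel function with $j_m(0)=1$.

For an eigenfunction $U$, the first index with $a_m\ne0$ is the number $\nu(x)$ of nodal half-curves at $x$. At $y\in\pa\Om$, the order of vanishing of $\pa_nU$ along $\pa\Om$ is finite and equals the number $\rho(y)$ of nodal arcs ending at $y$. On a sufficiently small circle, or half-circle, around the point, the restriction of $U$ has exactly these zeros, and they are simple. These facts are standard; see \cite{HHT} and \cite[Section 4]{HH}. We define the jets
\begin{equation}\label{jets}
J_x^\nu W=(a_m)_{m<\nu}\in\R^{\nu-1},\qquad
J_y^\rho W=\big(\pa_s^{\,i}\pa_nW(y)\big)_{0\le i<\rho}\in\R^\rho ,
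\end{equation}
where $\nu\ge3$ has the parity allowed at $x$, and $s$ is arclength.

\begin{definition}~\\
A {\bf critical state} of $\Om$ is a triple $(L,\la,U)$ such that $H_LU=\la U$, $\|U\|_{L^2}=1$, and $a_1=0$ at every pole. Two states with the same function $U^2$ are identified. The nodal set of $U$ is then regular, and we write $d(U)$ for its defect. The state is {\bf nondegenerate} if $d(U)=0$ and $\la$ is a simple eigenvalue of $H_L$.
\end{definition}

Each nodal domain $D$ of an eigenfunction satisfies $\la(D)=\la$. The magnetic characterization \cite[Theorem 5.1, its proof, and Remark 5.2]{HH} reads as follows.

\begin{theorem}\label{thmHH}~\\
Every minimal $k$-partition is the nodal partition of a critical state $(L,\Lk(\Om),U)$. The poles are the critical points of odd valence, and $\Lk(\Om)$ is the $k$-th eigenvalue of $H_L$.
\end{theorem}

\paragraph{Collisions of poles}~\\
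The next lemma shows that critical states form a compact set, and that no poles are created near a state of defect zero.

\begin{lemma}\label{compact}~\\
Let $\Om_n\to\Om$ in $\cO$, and let $(L_n,\la_n,U_n)$ be critical states of $\Om_n$ with $\la_n\le E$. Along a subsequence, $\la_n\to\la$ and $|U_n|\to|U|$ in $L^2(\R^2)$, where $(L,\la,U)$ is a critical state of $\Om$. If $d(U)=0$, then for large $n$ we have $d(U_n)=0$, the state $U_n$ has as many poles as $U$, and they converge to the poles of $U$.
\end{lemma}
{\bf Proof.}
By the Faber-Krahn inequality the number of nodal domains of $U_n$ is bounded. By \eqref{euler} so is the number of poles. Along a subsequence the poles converge to the points of a finite set $Y\subset\overline\Om$, and the holonomies around the holes and around the interior points of $Y$ are constant.

Pull back to $\Om$ by diffeomorphisms tending to the identity. By elliptic estimates, a subsequence of $U_n$ converges smoothly on compact subsets of $\overline\Om\setminus Y$ to a solution $U$ of finite energy. The functions $|U_n|$ are bounded in $H^1_0$, so they converge in $L^2$, and $\|U\|=1$. Points have capacity zero. Hence the points of $Y$ which lie on $\pa\Om$, or which have trivial holonomy, are removable. Thus $U$ is an eigenfunction of some $H_L$.

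Let $x\in\Om$, and let $\nu$ be the number of nodal half-curves of $U$ at $x$. Take a small disk $B$ centered at $x$ such that $\la(B)>E$, the circle $\pa B$ avoids $Y$, and $U|_{\pa B}$ has exactly $\nu$ zeros, all simple. For large $n$ the same holds for $U_n|_{\pa B}$.

The nodal set of $U_n$ in $\overline B$ is a finite graph. It has no cycle, since a cycle would enclose a nodal domain $D$ with $\la(D)>E$. It has no leaf in $B$, since $U_n$ is critical. So it is a forest with exactly $\nu$ leaves. This has three consequences.
\begin{itemize}
\item The case $\nu=1$ is impossible. Hence $U$ is critical.
\item If $\nu=0$ or $\nu=2$, then $U_n$ has no critical point in $B$.
\item If $\nu=3$, then $U_n$ has exactly one critical point in $B$, and it is a triple point.
\end{itemize}

Let now $y\in\pa\Om$ with $\rho(y)\le1$. Argue in the same way in a small half-disk, after contracting its side on $\pa\Om_n$ to a single vertex. We again get a forest. Its leaves are the $\rho(y)$ zeros on the open half-circle and possibly the contracted vertex. If $\rho(y)=0$ it has no edge. If $\rho(y)=1$ it is one arc from the half-circle to the boundary.

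If $d(U)=0$, finitely many such disks and half-disks cover $\overline\Om$, and those centered at the poles can be taken arbitrarily small. This proves the last assertion.\qed

\paragraph{Control from a boundary arc}~\\
We need a form of the Runge property \cite{Lax} which holds in the presence of poles and at a multiple eigenvalue.

\begin{lemma}\label{runge}~\\
Fix $L$, $\la>0$ and a nonempty open arc $\Sigma\subset\pa\Om$. Let $\cH_\Sigma$ be the space of $H^1$ sections whose trace is smooth and compactly supported in $\Sigma$.\\
(i) For every $g\in\cH^*$ there is $W\in\cH_\Sigma$ with $(-\Delta-\la)W=g$.\\
(ii) Given finitely many distinct points of $\overline\Om\setminus\overline\Sigma$, there is a solution $W\in\cH_\Sigma$ with arbitrarily prescribed jets \eqref{jets} at these points.
\end{lemma}
{\bf Proof.}
Let $K=\ker(H_L-\la)$. The problem $(-\Delta-\la)W=g$ with trace $f$ is solvable if and only if
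\begin{equation}\label{solv}
\langle g,V\rangle=\int_{\pa\Om}f\,\pa_nV\quad\mbox{for all }V\in K\,.
\end{equation}
By unique continuation, $V\mapsto\pa_nV|_\Sigma$ is injective on $K$. So $f\in C_0^\infty(\Sigma)$ can be chosen to satisfy \eqref{solv}. This gives (i).

For (ii), we first check that all jets are attained by local solutions. At an interior point this follows from \eqref{exp}. At a boundary point, solve the Dirichlet problem in a half-disk of radius $\epsilon$. After rescaling, the domain tends to a flat half-disk and the equation tends to Laplace's equation. So we can find solutions, vanishing on $\pa\Om$, which after rescaling converge smoothly near the point to ${\rm Im}\,z,\dots,{\rm Im}\,z^\rho$. For small $\epsilon$ their jets span $\R^\rho$.

Let $B$ be a union of small disks and half-disks around the given points. We take them with disjoint closures, away from $\overline\Sigma$ and from the other poles, so that $\Om\setminus\overline B$ is connected. Let $W'$ be a solution in a neighborhood of $\overline B$ which vanishes on $\pa\Om$. We claim that $W'$ is a limit in $L^2(B)$ of solutions in $\cH_\Sigma$.

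Let $g\in L^2(B)$ be orthogonal to all these solutions, and extend it by zero. In particular $g\perp K$, so there is $G\in\cH$ with $(H_L-\la)G=g$. Green's formula gives $\int f\,\pa_nG=0$ for every $f\in C_0^\infty(\Sigma)$ which is orthogonal to $\pa_nK$. Hence $\pa_nG=\pa_nV$ on $\Sigma$ for some $V\in K$. Replacing $G$ by $G-V$ and using unique continuation, we get $G=0$ outside $\overline B$. Therefore
$$
\int gW'=\int\big(\nabla G\cdot\nabla W'-\la GW'\big)=0\,,
$$
which proves the claim.

The jets of a solution are continuous for the norm of $L^2(B)$, by \eqref{exp} and boundary regularity. So the jets of the solutions in $\cH_\Sigma$ form a dense subspace of a finite-dimensional space, that is, the whole space.\qed

\section{The equation for critical states}\label{seceq}
Fix a critical state $(L,\la,U)$ of a domain $\Om=\Om_{\psi_0}$. We {\bf mark} its interior points $x_1,\dots,x_p$ with $\nu_j=\nu(x_j)\ge3$, and its boundary points $y_1,\dots,y_q$ with $\rho_i=\rho(y_i)\ge2$. All poles are marked. A small parameter $\xi\in\R^{2p+q}$ describes displacements $\xi_j\in\R^2$ of the $x_j$ and displacements of the $y_i$ along $\pa\Om$.

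Choose a small $r_0>0$. For $\psi$ near $\psi_0$ let $\Phi_{\psi,\xi}:\overline\Om\to\overline\Om_\psi$ be a diffeomorphism built with fixed cutoff functions as follows. In a thin collar of $\pa\Om$ it moves points along the normals to $\pa\Om_0$. On the disk $B(x_j,2r_0)$ it is the translation by $\xi_j$. It is the identity when $(\psi,\xi)=(\psi_0,0)$. The pullbacks of the Dirichlet form and of the $L^2$ scalar product define operators $A,M:\cH\to\cH^*$ depending on $(\psi,\xi)$. The operator $A$ is invertible and $M$ is compact.

The jets \eqref{jets} are defined only for solutions, so we extend them to $\cH$. At $x_j$ we use the Fourier coefficients of $V$ of the indices $m/2<\nu_j/2$ on the circle of radius $r_0$. For solutions these are nonzero multiples of the $a_m$. Near $y_i$ we first replace $V$, in a fixed small half-disk, by the solution of $(A-\mu M)V'=0$ with the same boundary values. We then take the jet $J^{\rho_i}V'$ at the displaced point. Call $J(V)$ the resulting vector, which has $\sum(\nu_j-1)+\sum\rho_i$ components. Set
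\begin{equation}\label{F}
F(\psi;\xi,\mu,V)=\Big((A-\mu M)V,\ \langle MV,V\rangle-1,\ J(V)\Big)\,.
\end{equation}

By elliptic regularity, $F$ is smooth when $\psi$ runs through a smooth finite-dimensional family, and $F$ and its derivatives are continuous in $\psi$. The zeros of $F$ near $(\psi_0;0,\la,U)$ are the nearby critical states which have the same bundle type and at least the same orders of vanishing at the displaced marks. We shall use the following compactness property.
\begin{quote}
(C) If $\psi$, $\xi$ and $\mu$ converge along a sequence of normalized solutions of $AV=\mu MV$, then a subsequence of the $V$ converges in $\cH$.
\end{quote}
It follows from $V=\mu A^{-1}MV$.

Let $D'F$ denote the derivative of $F$ with respect to $(\xi,\mu,V)$.

\begin{proposition}\label{linear}~\\
At the point $(\psi_0;0,\la,U)$ the following hold.\\
(i) $D'F$ is a Fredholm operator of index $-d(U)$.\\
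(ii) There is a finite-dimensional space $S\subset C^\infty(\pa\Om_0)$ such that the derivative of $F$ with respect to $(\psi,\xi,\mu,V)$, with $\dot\psi\in S$, is onto.\\
(iii) If $d(U)=0$, then $D'F$ is invertible if and only if $\la$ is a simple eigenvalue of $H_L$.
\end{proposition}
{\bf Proof.}
The operator $A-\la M$ has index zero. Counting the remaining variables and equations, the index of $D'F$ is
$$
(2p+q+1)-\Big(1+\sum(\nu_j-1)+\sum\rho_i\Big)=-\sum(\nu_j-3)-\sum(\rho_i-1)\,.
$$
This is (i).

Consider a variation $(\dot\psi,\dot\xi,\dot\mu,\dot V)$, and let $Z$ be the corresponding derivative of $\Phi$. It is a smooth vector field, constant near each $x_j$. Since $a_1=0$ at the poles, $\nabla^2U=O(|z|^{-1/2})$ there. Hence $Z\cdot\nabla U\in H^1$. Put
\begin{equation}\label{W}
W=\dot V-Z\cdot\nabla U\,,\qquad\mbox{so that}\quad W|_{\pa\Om}=-(Z\cdot n)\,\pa_nU\,.
\end{equation}
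On compact subsets of $\Om\setminus X$, the section $U\circ\Phi$ solves the pulled back equation with eigenvalue $\la$. Differentiating this fact shows that the first two components of the derivative of $F$ are
\begin{equation}\label{lin}
(-\Delta-\la)W-\dot\mu\,U\,,\qquad 2\int_\Om UW\,.
\end{equation}
For the second one we used $\int U^2\,{\rm div}\,Z=-2\int U\,Z\cdot\nabla U$. The first identity is obtained on compactly supported test sections, and these are dense in $\cH$.

To prove (ii), choose an arc $\Sigma$ on which $\pa_nU\neq0$ and which is away from the half-disks around the $y_i$. Take $\dot\xi=0$, $\dot\mu=0$, and $\dot\psi$ supported over $\Sigma$. Then $Z\cdot n$ is a positive smooth multiple of $\dot\psi$. So every $W\in\cH_\Sigma$ arises from \eqref{W}. Also $Z$ vanishes near the marks, so the third component of the derivative is $J(W)$.

By Lemma \ref{runge}(i) we can prescribe the first component. By Lemma \ref{runge}(ii) we can then add a solution to prescribe the third one. Finally, adding a multiple of $U$ prescribes the second component and does not change the other two. So the full derivative is onto. Since the range of $D'F$ has finite codimension, finitely many directions $\dot\psi$ suffice.

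For (iii), the marks are exactly the poles, and $a_3\neq0$ at each of them. Identify $\dot\xi_j$ with a complex number. Near $X_j$ the section $Z\cdot\nabla U=\dot\xi_j\cdot\nabla U$ is a solution, and by \eqref{exp}
\begin{equation}\label{shift}
a_1(\dot\xi_j\cdot\nabla U)=\tfrac32\,a_3(U)\,\dot\xi_j\,.
\end{equation}
Let $\dot\psi=0$, so that $W\in\cH$. Pairing \eqref{lin} with $U$ shows that $\dot\mu=0$ on the kernel of $D'F$. The kernel is therefore described by
$$
W\in\ker(H_L-\la),\qquad W\perp U,\qquad a_1(W)+\tfrac32\,a_3(U)\,\dot\xi_j=0\ \mbox{ at each }X_j\,.
$$
For each $W$, the last equations determine $\dot\xi$ uniquely. So the kernel is isomorphic to the orthogonal complement of $U$ in its eigenspace. Since the index is zero, (iii) follows.\qed

The computation in (iii) applies equally at all nearby zeros of $F$.

\begin{proposition}\label{branch}~\\
Let $(L,\la,U)$ be nondegenerate. For $\psi$ near $\psi_0$ it continues to a nondegenerate state $(L_\psi,\la_\psi,U_\psi)$ of $\Om_\psi$. This branch is continuous in $\psi$ and smooth along finite-dimensional families, and
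\begin{equation}\label{hadamard}
\dot\la=-\int_{\pa\Om}(Z\cdot n)\,(\pa_nU)^2\,.
\end{equation}
Every sequence of critical states which converges to $U$ as in Lemma \ref{compact} lies on this branch for large $n$.
\end{proposition}
{\bf Proof.}
The branch is given by the implicit function theorem. Its states have defect zero by Lemma \ref{compact}. Their eigenvalue is simple because $D'F$ stays invertible. Pairing the first expression in \eqref{lin} with $U$ and using \eqref{W} gives \eqref{hadamard}.

Consider a sequence converging to $U$. By Lemma \ref{compact} its poles converge one by one to those of $U$. Since $|U_n|\to|U|$, every convergent subsequence in that lemma has the limit $U$, so the holonomies eventually agree with those of $L$. The pullbacks by $\Phi$ are then zeros of $F$. By (C) they converge to $U$ in $\cH$, after a choice of signs. Local uniqueness in the implicit function theorem finishes the proof.\qed

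\section{The generic structure of a minimal partition}
For $E>0$, let $\cO_E$ be the set of domains whose critical states of energy at most $E$ are all nondegenerate and have pairwise distinct energies.

\begin{theorem}\label{thmcrit}~\\
(a) For every $E$, the set $\cO_E$ is open and dense in $\cO$. A domain in $\cO_E$ has only finitely many critical states of energy at most $E$.\\
(b) For every $n\ge0$ and for $\psi$ in a residual subset of $\cP_n$, every critical state $U$ of every domain $\Om_{\psi_\tau}$, $\tau\in[0,1]^n$, satisfies $d(U)\le n$.
\end{theorem}

\begin{theorem}\label{thmmin}~\\
For every $k\geq1$ there is an open dense set $\mathcal U_k\subset\cO$ such that, for $\Om\in\mathcal U_k$:
\begin{enumerate}
\item[(i)] The minimal $k$-partition of $\Om$ is unique.
\item[(ii)] All its critical points are triple points, and at most one arc ends at each point of $\pa\Om$.
\item[(iii)] The Aharonov-Bohm Hamiltonian $H_L$ of Theorem \ref{thmHH} has its poles at the triple points, and $\Lk(\Om)$ is its $k$-th eigenvalue and is simple.
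\item[(iv)] The number of poles is locally constant on $\mathcal U_k$. The poles and $\Lk$ are smooth along smooth families of domains in $\mathcal U_k$.
\end{enumerate}
For $\Om$ in the residual set $\bigcap_k\mathcal U_k$ these properties hold for all $k$. In a generic $n$-parameter family of domains, all minimal partitions, for all $k$, have defect at most $n$.
\end{theorem}

We prove the two theorems together.\\

\noindent{\bf Step 1}: Transversality.\\
Fix $n$. Consider the triples formed by $\psi\in\cP_n$, $\tau\in[0,1]^n$ and a critical state of $\Om_{\psi_\tau}$. Call a triple {\bf bad} if $d(U)>n$, or if $n=d(U)=0$ and the eigenvalue is multiple. We show that the set of $\psi$ which belong to a bad triple is meagre.

The {\bf type} of a triple consists of the list of the $\nu_j$ and $\rho_i$ and of the holonomies around the holes. There are countably many types. Triples of one type are close when $\psi$, $\tau$, the marks and the energies are close, and the pulled back eigenfunctions are close in $H^1$. This topology is second countable. By Lindel\"of's property it suffices to treat a neighborhood of one bad triple.

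Let $F$ and $S$ be associated with this triple as in Section \ref{seceq}, and let $d$ be its defect. We regard the elements of $S$ as elements of $C^\infty([0,1]^n\times\pa\Om_0)$ which do not depend on $\tau$. Choose an open neighborhood $\mathcal N$ of the given $\psi$, and an open neighborhood $\mathcal B$ of the given $(\tau,\xi,\mu,V)$, on which the derivative in Proposition \ref{linear}(ii) is onto and $D'F$ has index $-d$. Let $\mathcal B'\subset\mathcal B$ be a smaller closed bounded neighborhood.

Let $\mathcal C$ be the set of $\psi\in\mathcal N$ for which $F(\psi_\tau;\xi,\mu,V)$ has a zero in $\mathcal B'$. In the case $n=d=0$ we require in addition that $D'F$ is not invertible at this zero. By Proposition \ref{linear}(iii), the set $\mathcal C$ contains the $\psi$ of all nearby bad triples of the given type. By (C) it is closed in $\mathcal N$.

Fix $\psi\in\mathcal N$, and extend it smoothly in $\tau$ a little beyond the cube. For small $\sigma\in S$, the zeros $(\sigma,\tau,\xi,\mu,V)$ of
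$$
F(\psi_\tau+\sigma;\xi,\mu,V)
$$
near $\mathcal B'$ form a smooth manifold of dimension $\dim S+n-d$. Project this manifold to $S$. If $d>n$, the image has measure zero. If $n=d=0$, the points at which $D'F$ is not invertible are exactly the critical points of the projection, and their image has measure zero by Sard's theorem.

In both cases $\psi+\sigma\notin\mathcal C$ for almost every small $\sigma$. So $\mathcal C$ is nowhere dense. This proves Theorem \ref{thmcrit}(b). For $n=0$ it also shows that the domains all of whose critical states are nondegenerate are dense in $\cO$.\\

\noindent{\bf Step 2}: Finiteness and openness.\\
Suppose that all critical states of $\Om$ with energy at most $E$ are nondegenerate. By Lemma \ref{compact} they form a compact set, and by Proposition \ref{branch} each of them is isolated. So there are finitely many, say $U^1,\dots,U^m$.

The same two results show that, for every domain close enough to $\Om$, each critical state of energy at most $E$ lies on the branch through one of the $U^i$. The states on these branches are nondegenerate. If the energies of the $U^i$ are distinct, they remain distinct nearby. Hence $\cO_E$ is open.\\

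\noindent{\bf Step 3}: Separation of the energies.\\
By Step 1, we may start from a domain $\Om$ as in Step 2. Let $i\ne j$, and suppose that $U^i$ and $U^j$ have the same energy. We claim that $(\pa_nU^i)^2$ and $(\pa_nU^j)^2$ do not agree on any arc of $\pa\Om$.

If they did, then on a smaller arc the two solutions would have the same Cauchy data up to sign. They would then agree up to sign near that arc. The functions $(U^i)^2$ and $(U^j)^2$ are real analytic on the complement of the poles of both states, which is connected. So they would be equal, a contradiction.

We can therefore choose one normal velocity $Z\cdot n$ for which the derivatives \eqref{hadamard} differ for each of the finitely many pairs with equal energy. A sufficiently small deformation with this velocity makes all $m$ energies distinct. By Step 2 the deformed domain belongs to $\cO_E$. This proves Theorem \ref{thmcrit}(a).\\

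\noindent{\bf Step 4}: Minimal partitions.\\
Put
$$
\mathcal U_k=\bigcup_{E>0}\{\Om\in\cO_E\,:\,\Lk(\Om)<E\}\,.
$$
This set is open and dense, since each $\cO_E$ is open and dense and $\Lk$ is continuous.

Let $\Om\in\mathcal U_k$. By Theorem \ref{thmHH}, every minimal $k$-partition is the nodal partition of a critical state of energy $\Lk(\Om)$. There is only one such state, and it is nondegenerate. This gives (i), (ii) and (iii).

For a nearby domain, the minimal state lies on one of the finitely many branches of Step 2. These have distinct energies at $\Om$ and $\Lk$ is continuous. So it lies on the branch through the minimal state of $\Om$. This gives (iv). The last assertion of Theorem \ref{thmmin} follows from Theorems \ref{thmHH} and \ref{thmcrit}(b).\qed

\paragraph{The eigenvalue near the optimal poles}~\\
We can now describe the optimal configuration as a critical point of the eigenvalue. For one pole and a simple eigenvalue, expansions of this kind were obtained by Abatangelo and Felli \cite{AF}.

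\begin{proposition}\label{saddle}~\\
Let $\Om\in\mathcal U_k$, and suppose that the minimal state has poles $X_1,\dots,X_\ell$ with $\ell\ge1$. Let $c_j\ne0$ be its coefficient $a_3$ at $X_j$. Then the $k$-th eigenvalue of the Hamiltonian with poles at $X_j+\xi_j$ is smooth near $\xi=0\in\mathbb C^\ell$, and
\begin{equation}\label{cubic}
\la_k(\xi)=\Lk(\Om)+\frac{3\pi}8\sum_{j=1}^\ell\Re\big(c_j^2\,\xi_j^3\big)+O(|\xi|^4)\,.
\end{equation}
The point $\xi=0$ is an isolated critical point of $\la_k$. It is neither a local minimum nor a local maximum.
\end{proposition}
{\bf Proof.}
The eigenvalue is simple, so it and its normalized pulled back eigenfunction are smooth in $\xi$. Let $V$ be the eigenfunction for the displaced poles, and put
$$
T=(|\nabla V|^2-\la_kV^2)I-2\,\nabla V\otimes\nabla V\,.
$$
The derivative of the eigenvalue is $\int T:DZ$, and $T$ is divergence free away from the poles. The integral thus reduces to small circles around the poles. There $V\sim\Re(a_1z^{1/2})$, and
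$$
-Tn\cdot\dot\xi_j=\frac{\Re(a_1^2\,\dot\xi_j)}{4|z|}+O(1)\,,
$$
where $n=z/|z|$. Hence
\begin{equation}\label{grad}
\dot\la_k=\frac\pi2\sum_j\Re\big(a_{1,j}(\xi)^2\,\dot\xi_j\big)\,.
\end{equation}
At $\xi=0$, the equations \eqref{lin} and the simplicity of the eigenvalue give $W=0$. So \eqref{shift} gives $a_{1,j}(\xi)=\frac32c_j\xi_j+O(|\xi|^2)$. Integrating \eqref{grad} along the segment from $0$ to $\xi$ gives \eqref{cubic}. By \eqref{grad} the critical points are the common zeros of the $a_{1,j}$, so $\xi=0$ is isolated among them.\qed

\begin{remark}~\\
Proposition \ref{saddle} shows that, for a generic domain, the optimal poles cannot be found by minimizing or maximizing the $k$-th eigenvalue. The condition on the number of nodal domains in the formula of \cite{HH} is thus essential. On the other hand, the poles are a nondegenerate zero of the smooth map $\xi\mapsto(a_{1,j}(\xi))_j$. So Newton's method for this map converges quadratically near them.
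\end{remark}

\begin{remark}~\\
The variations used in Steps 1 and 3 can be supported in any prescribed arc of the boundary. The same proof, carried out in the closed subspace of functions $\psi$ supported in that arc, shows that every domain can be moved into $\bigcap_k\mathcal U_k$ by an arbitrarily small deformation of an arbitrarily short arc.
\end{remark}

\begin{remark}\label{remhex}~\\
For simply connected $\Om$, the number $\ell$ of poles of a minimal $k$-partition, $k\ge2$, is at most $2k-4$ \cite[Remark 5.3]{HH}. It grows at least linearly in $k$ \cite{He}, and the hexagonal conjecture suggests that $\ell\sim2k$. For simply connected $\Om\in\mathcal U_k$, Theorem \ref{thmmin} and \eqref{euler} give the exact count
$$
\ell=2k-2b_1-\#(N\cap\pa\Om)\,.
$$
Critical points of higher valence therefore play no role for a generic domain. For such a domain, $\ell\sim2k$ holds if and only if the number of components of $N\cup\pa\Om$ and the number of points of $N\cap\pa\Om$ are both $o(k)$. We do not prove these two estimates.
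\end{remark}

\begin{thebibliography}{99}
\bibitem{AF} L. Abatangelo and V. Felli. Sharp asymptotic estimates for eigenvalues of Aharonov-Bohm operators with varying poles. Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{BCCM} G. Berkolaiko, Y. Canzani, G. Cox and J.L. Marzuola. Homology of spectral minimal partitions. arXiv:2406.04225.
\bibitem{BKS} G. Berkolaiko, P. Kuchment and U. Smilansky. Critical partitions and nodal deficiency of billiard eigenfunctions. Geom. Funct. Anal. 22 (2012).
\bibitem{BH} V. Bonnaillie-No\"el and B. Helffer. Nodal and spectral minimal partitions -- The state of the art in 2015. arXiv:1506.07249.
\bibitem{BNNT} V. Bonnaillie-No\"el, B. Noris, M. Nys and S. Terracini. On the eigenvalues of Aharonov-Bohm operators with varying poles. Anal. PDE 7 (2014).
\bibitem{CTV} M. Conti, S. Terracini and G. Verzini. On a class of optimal partition problems related to the Fu\v{c}\'{\i}k spectrum and to the monotonicity formulae. Calc. Var. Partial Differential Equations 22 (2005).
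\bibitem{Do} S. Donaldson. Deformations of multivalued harmonic functions. Q. J. Math. 72 (2021).
\bibitem{He} B. Helffer. Lower bound for the number of critical points of minimal spectral $k$-partitions for $k$ large. arXiv:1504.01015.
\bibitem{HH} B. Helffer and T. Hoffmann-Ostenhof. On a magnetic characterization of spectral minimal partitions. arXiv:1509.05304.
\bibitem{HHT} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini. Nodal domains and spectral minimal partitions. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 101--138.
\bibitem{Hen} D. Henry. Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations. Cambridge University Press, 2005.
\bibitem{Lax} P.D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. Comm. Pure Appl. Math. 9 (1956).
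\bibitem{Le} C. L\'ena. Eigenvalues variations for Aharonov-Bohm operators. J. Math. Phys. 56 (2015).
\bibitem{Mi} A.M. Micheletti. Perturbazione dello spettro dell'operatore di Laplace, in relazione ad una variazione del campo. Ann. Scuola Norm. Sup. Pisa 26 (1972).
\bibitem{NT} B. Noris and S. Terracini. Nodal sets of magnetic Schr\"odinger operators of Aharonov-Bohm type and energy minimizing partitions. Indiana Univ. Math. J. 59 (2010).
\bibitem{Su} M. Sundqvist. The Y-partition is the optimal three-partition for the disc and the harmonic oscillator. arXiv:2609.21964.
\bibitem{TW} C.H. Taubes and Y. Wu. Topological aspects of $\mathbb Z/2\mathbb Z$ eigenfunctions for the Laplacian on $S^2$. J. Differential Geom. 128 (2024).
\bibitem{Uh} K. Uhlenbeck. Generic properties of eigenfunctions. Amer. J. Math. 98 (1976).
\end{thebibliography}
\end{document}
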